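# A sharp completeness theorem for lattice Gabor systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda\subset\mathbb R^2$ be any lattice of density $D\ge1$. We prove that the Gabor system of a nonzero window $g$ along $\Lambda$ is complete if the Hermite coefficients of $g$ satisfy
$$\limsup_n|\langle g,\varphi_n\rangle|^{2/n}<\min\{\lfloor D\rfloor/D,\ D/\lceil D\rceil\}.$$
For every lattice of non-integer density we construct an incomplete system attaining this bound. This disproves a conjecture of Gröchenig, Haimi and Romero. We also extend their completeness theorem from rational rectangular lattices to all lattices, assuming only the asymptotic behaviour of the window at $+\infty$.

## 1. Introduction

For $z=(x,\xi)\in\mathbb R^2$ let $W(z)f(t)=e^{2\pi i\xi(t-x/2)}f(t-x)$. For $g\in L^2(\mathbb R)$ and a lattice $\Lambda\subset\mathbb R^2$ put
$$\mathcal G(g,\Lambda)=\{W(\lambda)g:\lambda\in\Lambda\}.$$
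The density $D$ of $\Lambda$ is the reciprocal of its covolume. Completeness of $\mathcal G(g,\Lambda)$ in $L^2(\mathbb R)$ forces $D\ge1$ [Ri2, RS]. We study the converse.

### Previous results

For the Gaussian, $D\geq 1$ is sufficient [BBGK, Pe].

Gröchenig, Haimi and Romero [GHR] proved completeness for $g(t)=R(t)e^{-\gamma t^2}$ on *rectangular* lattices of *rational* density $D\ge1$. Here $\gamma>0$, and $R\neq0$ is a rational function without real poles or a finite sum of exponentials. They left irrational densities open. In their concluding remarks they also put forward the conjecture that completeness holds on all rectangular lattices with $D\ge1$ for every nonzero $g$ in the Gelfand–Shilov class $S^{1,1}$, that is, whenever $g$ and $\hat g$ decay exponentially.

The strongest later result we know of for these windows is due to Lemvig [Le], who extended a method of Faulhuber and Petersen [FP]. If $R$ is a *polynomial* and $\Lambda$ is rectangular with $D>1$, the system is a frame when $D$ is irrational, and also when $D=q/p$ in lowest terms with $q-p>\deg R$. This settles the irrational question of [GHR] for polynomials.

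Liehr, Shafkulovska and Taylor [LST] obtain frames for combinations of Hermite functions of order at most $n$, where $n\ge1$, on arbitrary lattices of rational density $q/p$ with $q\ge np+2$. Continuous integrable totally positive windows give frames on all rectangular lattices with $D>1$ [DGLST].

Each of these results assumes a special form of the window. Our main theorem assumes only decay.

### New results

Let $\varphi_n$ be the orthonormal Hermite functions, with $\varphi=\varphi_0=2^{1/4}e^{-\pi t^2}$. Define
$$\tau(g)=\limsup_{n\to\infty}|\langle g,\varphi_n\rangle|^{2/n}\in[0,1],\qquad 
\tau_D=\min\Big\{\frac{\lfloor D\rfloor}{D},\frac{D}{\lceil D\rceil}\Big\}.$$

**Theorem A.** *Let $\Lambda$ be any lattice of density $D\ge1$.*

*(a) If $g\ne0$ and $\tau(g)<\tau_D$, then $\mathcal G(g,\Lambda)$ is complete.*

*(b) If $D$ is not an integer, there is $g\neq0$ with $\tau(g)=\tau_D$ such that $\mathcal G(g,\Lambda)$ is incomplete.*

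Polynomials and finite exponential sums multiplied by $\varphi$ all have $\tau=0$, whereas $\tau_D>1/2$ for every $D\ge1$.

**Corollary B.**

1. *If $g\ne0$ and $\tau(g)\le1/2$, then $\mathcal G(g,\Lambda)$ is complete for every lattice with $D\ge1$. The constant $1/2$ cannot be increased.*
2. *The same completeness conclusion holds if $g\neq0$, $|g(t)|\le Ce^{-\pi at^2}$ and $|\hat g(\xi)|\le Ce^{-\pi b\xi^2}$, where $a,b>0$ and $ab\ge9/25$.*
3. *The conjecture of [GHR] holds for a rectangular lattice with $D\ge1$ if and only if $D$ is an integer. Otherwise it fails even for a window with Gaussian decay in both time and frequency.*

The next theorem contains the main theorem of [GHR] and answers their question on irrational lattices for all their windows.

**Theorem C.** *Let $g\in L^2(\mathbb R)$ satisfy*
$$g(t)=t^de^{bt-\gamma t^2}\big(q(t)+o(1)\big)\qquad(t\to+\infty),\tag{1}$$
*where $b,d\in\mathbb R$, $\operatorname{Re}\gamma>0$, and $q(t)=\sum_{j=1}^Nc_je^{i\omega_jt}\not\equiv0$ with distinct real $\omega_j$. Then $\mathcal G(g,\Lambda)$ is complete for every lattice with $D\ge1$.*

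*In particular, this holds if $g$ agrees on a right half-line with $R(t)e^{-\gamma t^2}$, where $R\not\equiv0$ is a finite sum of complex exponentials with rational functions as coefficients.*

No regularity of $g$ is required. Completeness cannot be replaced by the frame property in either theorem, even for irrational $D$. Indeed, $(1-e^{2\pi it/a})\varphi(t)$ vanishes on $a\mathbb Z$, so it generates no frame on any lattice $a\mathbb Z\times b\mathbb Z$.

### Method and credits

We shift the window by imaginary vectors and study a regularized Fuglede–Kadison log-determinant of the frame operator. It is a convex function of the shift, and its Laplacian bounds the Dirichlet energies of two almost projections. These energies bound two Chern numbers, which constrain the dimension of the closed span.

Von Neumann dimension in this context goes back to Rieffel [Ri2]. Complexifying a phase is an idea of Thomas [Th] and Herman [He], and the combination of convexity with quantization is inspired by Avila [Av]. The inequality between energy and Chern number is in [DKL]. Integrality of Chern numbers for Sobolev projections goes back to [BES], and our smoothing argument is modelled on [SU]. Letting $t\to\infty$ to recover a Gaussian comes from [GHR].

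Besides textbook material, the proofs use two published results: the trace formula (NT) stated in §2.3, and the Seip–Wallstén theorem (G1) stated in §6.

## 2. Preliminaries

Put $[z,z']=\xi x'-x\xi'$, so that $W(z)W(z')=e^{\pi i[z,z']}W(z+z')$. The adjoint lattice
$$\Lambda^\circ=\{\mu:[\mu,\lambda]\in\mathbb Z\text{ for all }\lambda\in\Lambda\}=D\Lambda$$
has covolume $D$.

### 2.1. Complex time-frequency shifts

The Bargmann transform
$$Bg(u)=2^{1/4}\int g(t)e^{2\pi tu-\pi t^2-\pi u^2/2}\,dt$$
is unitary from $L^2(\mathbb R)$ onto the entire functions in $L^2(\mathbb C,e^{-\pi|u|^2})$, and $B\varphi_n=(\pi^n/n!)^{1/2}u^n$; see [Fo]. Cauchy–Schwarz and the identity
$$\int_{\mathbb C}|Bg|^2e^{-\pi\beta|u|^2}=\sum_n|\langle g,\varphi_n\rangle|^2\beta^{-n-1}$$
show that $\tau(g)$ is the infimum of those $\beta>0$ for which
$$|Bg(u)|\le C_\beta e^{\pi\beta|u|^2/2}.\tag{2}$$

Let $\mathcal E=\{g:\tau(g)<1\}$. For $w=(w_1,w_2)\in\mathbb C^2$ write $w^\pm=w_1\pm iw_2$. For real $w$ we have
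$$B(W(w)g)(u)=e^{\pi w^+u-\pi w^+w^-/2}\,Bg(u-w^-).\tag{3}$$
For $g\in\mathcal E$ we use (3) to define $W(w)g\in\mathcal E$ for every $w\in\mathbb C^2$. The composition law remains valid, with $[\cdot,\cdot]$ extended bilinearly.

For $\eta\in\mathbb R^2$ set $g_\eta=W(i\eta)g$, where $i\eta=(i\eta_1,i\eta_2)$. Analytic continuation in the modulation parameter gives
$$g_\eta(t)=e^{at}g(t)\quad\text{for }\eta=(0,-a/2\pi).\tag{4}$$

If (2) holds with $\beta<1$, then
$$\|g_\eta\|^2\le Ce^{2\pi\kappa|\eta|^2},\qquad \kappa=\frac{1+\beta}{1-\beta}.\tag{5}$$
To see this, let $b=(i\eta)^-$. Then $(i\eta)^+=-\bar b$ and $|b|=|\eta|$. Substituting $u=v+b$ gives
$$\|g_\eta\|^2=\int_{\mathbb C}|Bg(v)|^2e^{-\pi|v|^2-4\pi\operatorname{Re}(\bar bv)-2\pi|b|^2}\le Ce^{4\pi|b|^2/(1-\beta)-2\pi|b|^2}.$$

### 2.2. A trace

Let $(\mathbf e_\lambda)$ be the standard basis of $\ell^2(\Lambda)$, and put $L(\lambda)\mathbf e_\nu=e^{\pi i[\lambda,\nu]}\mathbf e_{\lambda+\nu}$. On $\mathcal H=\ell^2(\Lambda)\oplus L^2(\mathbb R)$, let $\mathcal M$ be the commutant of the unitaries $\Pi(\lambda)=L(\lambda)\oplus W(\lambda)$, $\lambda\in\Lambda$. Let $I_1,I_2\in\mathcal M$ be the projections onto the two summands, and put $\mathcal M_j=I_j\mathcal MI_j$.

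Fix a fundamental parallelogram $\Omega$ of $\Lambda$ and define
$$\operatorname{Tr}X=D\langle X\mathbf e_0,\mathbf e_0\rangle+D\int_\Omega\langle XW(z)\varphi,W(z)\varphi\rangle\,dz.\tag{6}$$
Then $\operatorname{Tr}I_1=D$ and $\operatorname{Tr}I_2=1$.

This positive normal functional is a faithful trace on $\mathcal M$. To check this, write (6) as $D\int\langle X\psi_\omega,\psi_\omega\rangle\,d\omega$, where $\omega$ ranges over $\Omega$ and one extra atom. By Moyal's identity, $\sum_\lambda\int|\langle f,\Pi(\lambda)\psi_\omega\rangle|^2d\omega=\|f\|^2$ for $f\in\mathcal H$. Hence
$$\operatorname{Tr}X^*X=D\sum_\lambda\iint|\langle X\psi_\omega,\Pi(\lambda)\psi_{\omega'}\rangle|^2\,d\omega\,d\omega'.$$
The right side is unchanged under $X\mapsto X^*$ and vanishes only for $X=0$. We write $\|X\|_2^2=\operatorname{Tr}X^*X$.

Let $\chi_z\mathbf e_\lambda=e^{2\pi i[z,\lambda]}\mathbf e_\lambda$. Conjugation by $\chi_z\oplus W(z)$ defines an action $\alpha_z$ of $\mathbb R^2$ on $\mathcal M$. It preserves the trace, because the integrand in (6) is $\Lambda$-periodic.

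Call $X$ *smooth* if $z\mapsto\alpha_z(X)$ is $C^\infty$ in norm. Let $\delta_vX$ be its derivative at $0$ in direction $v$, and write $\delta_1,\delta_2$ for the coordinate directions.

For any $g\in L^2(\mathbb R)$, the projection $P_g$ onto the closed span of $\mathcal G(g,\Lambda)$ belongs to $\mathcal M_2$. Put
$$\rho(g)=\operatorname{Tr}P_g\in[0,1].$$
By faithfulness, $\rho(g)>0$ if $g\neq0$, and **$\mathcal G(g,\Lambda)$ is complete if and only if $\rho(g)=1$**. For real $z$ we have $P_{W(z)g}=\alpha_z(P_g)$, so $\rho(W(z)g)=\rho(g)$.

Let $A_gc=\sum_\lambda c_\lambda W(\lambda)g$ be the synthesis operator. Then
$$A_gL(\lambda)=W(\lambda)A_g,\qquad A_{W(z)g}=W(z)A_g\chi_z^{-1}=\alpha_z(A_g).\tag{7}$$
The operator $A_\varphi$ is bounded, by Schur's test applied to its Gram matrix. Writing $g=\int\langle g,W(z)\varphi\rangle W(z)\varphi\,dz$, we obtain
$$\|A_g\|\le\|A_\varphi\|\int_{\mathbb C}|Bg(u)|e^{-\pi|u|^2/2}.$$
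Thus $A_g\in I_2\mathcal MI_1$ for $g\in\mathcal E$. By (3), the map $w\mapsto A_{W(w)g}$ is locally bounded on $\mathbb C^2$ and has holomorphic matrix entries. It is therefore holomorphic in norm.

### 2.3. Two noncommutative tori

Put $\Gamma_1=\Lambda$ and $\Gamma_2=\Lambda^\circ$. With respect to $\|\cdot\|_2$, each $\mathcal M_j$ has an orthogonal basis of unitaries $(U_\nu)_{\nu\in\Gamma_j}$ satisfying
$$U_\mu U_\nu=e^{(-1)^j\pi i[\mu,\nu]}U_{\mu+\nu},\qquad\alpha_z(U_\nu)=e^{2\pi i[z,\nu]}U_\nu.$$

For $j=1$, take $U_\nu\mathbf e_\lambda=e^{\pi i[\lambda,\nu]}\mathbf e_{\lambda+\nu}$ and use $\|X\|_2^2=D\|X\mathbf e_0\|^2$.

For $j=2$, take $U_\nu=W(\nu)$. On $\mathcal M_2$ the action factors through the compact group $\mathbb R^2/\Lambda$, whose characters are indexed by $\Lambda^\circ$. If $X_\nu$ is the corresponding Fourier component of $X$, then $W(\nu)^*X_\nu$ commutes with all $W(z)$, so it is a scalar.

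For $X\in\mathcal M_j$ with expansion $\sum x(\nu)U_\nu$, define the *energy*
$$E(X)=4\pi^2\operatorname{Tr}(I_j)\sum_\nu|\nu|^2|x(\nu)|^2\in[0,\infty].$$
The element $X$ is smooth exactly when $x$ decreases rapidly, and then $E(X)=\|\delta_1X\|_2^2+\|\delta_2X\|_2^2$. So the smooth elements of $\mathcal M_j$ form the smooth noncommutative torus with parameter $\theta_j=\operatorname{covol}\Gamma_j$. Here $\theta_1=1/D$ and $\theta_2=D$.

We use the following classical result [Co, PV, Ri1]; see [El] for arbitrary real $\theta$.

> **(NT)** Consider the smooth noncommutative torus generated by unitaries with $u_2u_1=e^{2\pi i\theta}u_1u_2$, where $\theta\in\mathbb R$. Let $\operatorname{tr}$ be its canonical normalized trace, and let $\partial_ku_l=2\pi i\delta_{kl}u_l$. For every projection $p$ in this algebra there are integers $a,b$ with
> $$\operatorname{tr}p=a+b\theta,\qquad|\operatorname{tr}\big(p(\partial_1p\,\partial_2p-\partial_2p\,\partial_1p)\big)|=2\pi|b|.$$

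## 3. Almost projections of bounded energy

Put $N_1(m,n)=|m|$ and $N_2(m,n)=|n|D$.

**Lemma 1.** *Let $X_k\in\mathcal M_j$ satisfy $0\le X_k\le I_j$ and*
$$\operatorname{Tr}X_k\to r,\qquad\operatorname{Tr}(X_k-X_k^2)\to0,\qquad E_0:=\liminf_kE(X_k)<\infty.$$
*Then $r=m+nD$ for some integers $m,n$ with $4\pi N_j(m,n)\le E_0$.*

*Proof.* **Step 1: smooth projections.** Let $p\in\mathcal M_j$ be a smooth projection. For a suitably ordered basis $\nu_1,\nu_2$ of $\Gamma_j$ we have $\delta_v=[v,\nu_1]\partial_1+[v,\nu_2]\partial_2$. The change from $(\partial_1,\partial_2)$ to $(\delta_1,\delta_2)$ has determinant $\pm\theta_j$. Since $\operatorname{Tr}=\operatorname{Tr}(I_j)\operatorname{tr}$, (NT) gives integers $m,n$ with
$$\operatorname{Tr}p=m+nD,\qquad|\operatorname{Tr}\big(p(\delta_1p\,\delta_2p-\delta_2p\,\delta_1p)\big)|=2\pi N_j(m,n).$$

Put $x_l=(I_j-p)(\delta_lp)p$. Then $\delta_lp=x_l+x_l^*$ and $\|\delta_lp\|_2^2=2\|x_l\|_2^2$. The last trace equals $\operatorname{Tr}(x_1^*x_2-x_2^*x_1)$, whose modulus is at most $\|x_1\|_2^2+\|x_2\|_2^2$. Thus
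$$4\pi N_j(m,n)\le E(p).\tag{8}$$

**Step 2: a limiting projection.** Pass to a subsequence along which $E(X_k)\to E_0$ and $X_k\to P$ in the weak operator topology. The Fourier coefficients converge, and the energy bound makes their $\ell^2$ tails uniformly small. Hence $\|X_k-P\|_2\to0$ and $E(P)\le E_0$.

Now $0\le P\le I_j$ and $\operatorname{Tr}(P-P^2)=0$. So $P$ is a projection, and its trace is $r$.

**Step 3: smoothing.** Let $a(\nu)$ be the Fourier coefficients of $P$, and set
$$P_\epsilon=\sum_\nu e^{-\epsilon|\nu|^2}a(\nu)U_\nu.$$
This element is smooth and self-adjoint, with trace $r$ and energy at most $E_0$. Since $P=P^2$, the coefficient of $U_\nu$ in $P_\epsilon-P_\epsilon^2$ has modulus at most
$$\sum_{\mu+\mu'=\nu}|a(\mu)a(\mu')|\,\Big|e^{-\epsilon|\nu|^2}-e^{-\epsilon(|\mu|^2+|\mu'|^2)}\Big|.$$
The numbers $|\nu|^2$ and $|\mu|^2+|\mu'|^2$ differ by at most $2|\mu||\mu'|$, and both are at least $|\nu|^2/2$. With $b(\mu)=|\mu||a(\mu)|$, we obtain the operator norm bound
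$$\|P_\epsilon-P_\epsilon^2\|\le2\epsilon\sum_\nu e^{-\epsilon|\nu|^2/2}(b*b)(\nu).$$
Because $b\in\ell^2$, the convolution $b*b$ tends to zero at infinity. Because $\Gamma_j$ has rank two, $\epsilon\sum_\nu e^{-\epsilon|\nu|^2/2}$ stays bounded as $\epsilon\to0$. Therefore $\|P_\epsilon-P_\epsilon^2\|\to0$.

**Step 4: back to projections.** For small $\epsilon$, let $p=p_\epsilon$ be the Riesz projection of $P_\epsilon$ for the part of its spectrum near $1$. It is smooth, since resolvents of smooth elements are smooth. Moreover $\sigma:=\|p-P_\epsilon\|\to0$ as $\epsilon\to0$.

Differentiate $pP_\epsilon=P_\epsilon p$, then multiply by $I_j-p$ on the left and by $p$ on the right. With $x_l$ as in Step 1, this gives
$$x_lP_\epsilon-P_\epsilon x_l=y_l:=(I_j-p)(\delta_lP_\epsilon)p.$$
Since $x_lp-px_l=x_l$, we get $(1-2\sigma)\|x_l\|_2\le\|y_l\|_2$. Also $2\|y_l\|_2^2\le\|\delta_lP_\epsilon\|_2^2$. Hence
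$$E(p_\epsilon)\le(1-2\sigma)^{-2}E_0,\qquad\operatorname{Tr}p_\epsilon\to r.$$

By (8) and the boundedness of the traces, the integer pairs attached to $p_\epsilon$ in Step 1 stay bounded. One pair therefore occurs along a sequence $\epsilon\to0$, and it has the required properties. ∎

## 4. Convexity of the log-determinant

For $h\in\mathcal E$ and $s\in\mathbb R$ put
$$S_h=A_hA_h^*,\qquad\ell_s(h)=\operatorname{Tr}\log(I_2+e^sS_h).$$
The support projection of $S_h$ is $P_h$. By the spectral theorem, $\ell_s(h)$ is nonnegative and convex in $s$, and
$$\partial_s\ell_s(h)=\operatorname{Tr}\big(I_2-(I_2+e^sS_h)^{-1}\big),\qquad\lim_{s\to\infty}\frac{\ell_s(h)}s=\rho(h).\tag{9}$$

For every projection $P\in\mathcal M_2$ we have $\operatorname{Tr}(PS_h)=\operatorname{Tr}(A_h^*PA_h)=D\|Ph\|^2$. For $s,a,x\ge0$, the number $\log(1+e^sx)$ is at most $s+a+e^{-a}x$, and also at most $e^sx$. Using the first bound against $P$ and the second against $I_2-P$ gives
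$$\ell_s(h)\le(s+a)\operatorname{Tr}P+De^{-a}\|h\|^2+De^s\|h-Ph\|^2\qquad(s,a\ge0).\tag{10}$$

**Lemma 2.** *Let $g\in\mathcal E$ and $s\in\mathbb R$. The function $\eta\mapsto\ell_s(g_\eta)$ is smooth and convex on $\mathbb R^2$. Put*
$$A=e^{s/2}A_{g_\eta},\qquad X=(I_1+A^*A)^{-1}\in\mathcal M_1,\qquad Y=(I_2+AA^*)^{-1}\in\mathcal M_2.$$
*Then*
$$\Delta_\eta\,\ell_s(g_\eta)\ge2\big(E(X)+E(Y)\big).$$

*Proof.* Smoothness follows from the holomorphy established in §2.2. Fix $\eta,v\in\mathbb R^2$ and consider the holomorphic family
$$A(\zeta)=e^{s/2}A_{W(\zeta v)g_\eta},\qquad\zeta=x+iy\in\mathbb C.$$
Define $X(\zeta)$, $Y(\zeta)$ and $\ell(\zeta)=\operatorname{Tr}\log(I_2+AA^*)$ accordingly.

By (7), $A(x+iy)=\alpha_{xv}(A(iy))$. Hence $\ell$ is independent of $x$, while $\partial_xX=\delta_vX$ and $\partial_xY=\delta_vY$. Also $W(iyv)g_\eta=e^{-\pi iy[v,\eta]}g_{\eta+yv}$, and this scalar has modulus one. Thus $\ell(iy)=\ell_s(g_{\eta+yv})$.

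Write $A'=dA/d\zeta$. We use the identities $A^*Y=XA^*$ and $I_1-A^*YA=X$. Differentiation gives $\partial_\zeta\ell=\operatorname{Tr}(YA'A^*)$, and then
$$\partial_{\bar\zeta}\partial_\zeta\ell=\operatorname{Tr}(YA'A'^*)-\operatorname{Tr}(YAA'^*YA'A^*)=\operatorname{Tr}(A'^*YA'X).$$
So $\partial_y^2\ell=4\|Z\|_2^2$, where $Z=Y^{1/2}A'X^{1/2}$.

Set $V_1=(I_1+A)X^{1/2}$ and $V_2=(I_2-A^*)Y^{1/2}$. Then $V_j^*V_j=I_j$ and $V_1^*V_2=0$. Therefore
$$K=V_2ZV_1^*=(I_2-A^*)YA'X(I_1+A^*)$$
satisfies $K^2=0$ and $\|K+K^*\|_2^2=2\|Z\|_2^2$. The two diagonal blocks of $K+K^*$ are
$$-X(A^*A'+A'^*A)X=\partial_xX,\qquad Y(A'A^*+AA'^*)Y=-\partial_xY.$$
Discarding the off-diagonal blocks, we get
$$\frac{d^2}{dy^2}\Big|_{y=0}\ell_s(g_{\eta+yv})\ge2\big(\|\delta_vX\|_2^2+\|\delta_vY\|_2^2\big).$$
This proves convexity. Summing over the two coordinate directions proves the inequality. ∎

## 5. Proof of Theorem A(a)

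**Proposition 3.** *Let $g\ne0$ satisfy (2) with $\beta<1$. Put $\kappa=(1+\beta)/(1-\beta)$ and $r=\rho(g)$. Then there are integers $m,n,m',n'$ such that*
$$r=m+nD=m'+n'D,\qquad|m|+|n'|D\le\kappa r.$$

*Proof.* Write $\ell(s,\eta)=\ell_s(g_\eta)$.

**Step 1: the dimension does not depend on $\eta$.** By (9) and Lemma 2, the function $\eta\mapsto\rho(g_\eta)$ is a pointwise limit of convex functions. It is therefore convex on $\mathbb R^2$. Being bounded, it is constant, so $\rho(g_\eta)=r$ for all $\eta$.

Apply (10) with $h=g_\eta$, $P=P_{g_\eta}$ and $a=2\pi\kappa|\eta|^2$. By (5), there is a constant $C_0$ with
$$\ell(s,\eta)\le rs+2\pi\kappa r|\eta|^2+C_0\qquad(s\ge0,\ \eta\in\mathbb R^2).\tag{11}$$

**Step 2: a point of small energy.** Let $d(s)=rs+C_0-\ell(s,0)\ge0$. By (9), $d(s)=o(s)$ as $s\to\infty$. Put
$$\epsilon_s=\sqrt{(1+d(s))/s}=o(1),\qquad R_s^2=\sqrt{s(1+d(s))}=o(s).$$
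Consider the function
$$\eta\mapsto\ell(s,\eta)-(2\pi\kappa r+\epsilon_s)|\eta|^2.$$
At the origin it equals $rs+C_0-d(s)$. For $|\eta|\ge R_s$ it is at most $rs+C_0-d(s)-1$, by (11). It therefore attains its maximum at a point $\eta_s$ with $|\eta_s|<R_s$, and its Laplacian there is nonpositive.

Let $X_s,Y_s$ be the operators of Lemma 2 at $(s,\eta_s)$. Then
$$E(X_s)+E(Y_s)\le4\pi\kappa r+2\epsilon_s.\tag{12}$$

**Step 3: these operators are almost projections.** Convexity in $\eta$, (11), and $|\eta_s|^2=o(s)$ give
$$\ell(s,\eta_s)\ge2\ell(s,0)-\ell(s,-\eta_s)\ge rs-o(s),\qquad\ell(0,\eta_s)=o(s).$$
Convexity in the first variable and (9) now give
$$\operatorname{Tr}(I_2-Y_s)\ge\frac{\ell(s,\eta_s)-\ell(0,\eta_s)}s\ge r-o(1).$$

Let $Q_s=P_{g_{\eta_s}}$, which has trace $r$. By functional calculus,
$$0\le Y_s(I_2-Y_s)\le Q_s-(I_2-Y_s).$$
Consequently
$$\operatorname{Tr}(I_2-Y_s)\to r,\qquad\operatorname{Tr}\big(Y_s(I_2-Y_s)\big)\to0.$$
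For continuous $f$ with $f(0)=0$, polynomial approximation gives $\operatorname{Tr}f(A^*A)=\operatorname{Tr}f(AA^*)$. So the same two limits hold with $I_1,X_s$ in place of $I_2,Y_s$.

**Step 4.** Apply Lemma 1 to $I_1-X_s$ and to $I_2-Y_s$, with $s\to\infty$ through the integers. We obtain $r=m+nD=m'+n'D$ with
$$4\pi\big(|m|+|n'|D\big)\le\liminf E(X_s)+\liminf E(Y_s)\le4\pi\kappa r,$$
where the last inequality follows from (12). ∎

*Proof of Theorem A(a).* Choose $\beta$ with $\tau(g)<\beta<\tau_D$, and suppose that $r=\rho(g)<1$. Take the integers given by Proposition 3.

If $|n|\le|n'|$, then $|m|+|n|D\le\kappa r$. If $|n|>|n'|$, then
$$|m'|\le|n'|D+r\le|n|D-D+r\le|m|+2r-D<|m|+1.$$
In that case $|m'|\le|m|$, so $|m'|+|n'|D\le\kappa r$. After relabelling, in either case
$$0<r=m+nD<1,\qquad|m|+|n|D\le\kappa r.$$

Since $D\ge1$, the integers $m,n$ are nonzero and have opposite signs. Let $q$ be the smaller of $|m|$ and $|n|D$ divided by the larger. Then
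$$\frac{1+q}{1-q}=\frac{|m|+|n|D}{r}\le\frac{1+\beta}{1-\beta},$$
so $q\le\beta$. On the other hand:

- If $n>0$, then $|m|=\lfloor nD\rfloor\ge n\lfloor D\rfloor$, so $q=|m|/(nD)\ge\lfloor D\rfloor/D$.
- If $n<0$, then $m=\lceil|n|D\rceil\le|n|\lceil D\rceil$, so $q=|n|D/m\ge D/\lceil D\rceil$.

Thus $\tau_D\le q\le\beta$, a contradiction. ∎

## 6. Sharpness

### Proof of Theorem A(b)

Let $D>1$ be a non-integer. In this proof we identify $\mathbb R^2$ with $\mathbb C$, so that $[z,z']=\operatorname{Im}(z\overline{z'})$. By (3) and the reproducing formula,
$$\langle h,W(z)\varphi\rangle=e^{-\pi|z|^2/2}Bh(\bar z),\qquad\langle W(z)\varphi,W(z')\varphi\rangle=e^{\pi i[z,z']-\pi|z-z'|^2/2}.\tag{13}$$

We need two facts about a lattice $\Gamma$.

**(G1)** If $\operatorname{covol}\Gamma>1$, then $\mathcal G(\varphi,\Gamma)$ is a Riesz sequence [SW]. This applies to $\Lambda^\circ$.

**(G2)** If $\operatorname{covol}\Gamma<1$, then $\sum_{\nu\in\Gamma}c_\nu W(\nu)\varphi=0$ for some nonzero $c\in\ell^2(\Gamma)$.

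For (G2), apply §2.2 to $\Gamma$. If $A_\varphi$ were injective, its polar decomposition would give $\operatorname{Tr}I_1\le\operatorname{Tr}I_2=1$, which is false.

**A window with $\tau=\lfloor D\rfloor/D$.** Put $k=\lfloor D\rfloor$, $\beta=k/D$ and $b=\sqrt{1-\beta}$.

The Weierstrass function $\sigma$ of the conjugate lattice $\overline{\Lambda^\circ}$ satisfies
$$\sigma(u+\omega)=\pm e^{H(\omega)(u+\omega/2)}\sigma(u)\qquad(\omega\in\overline{\Lambda^\circ}),$$
where $H$ is additive. Legendre's relation says that $H(\omega)=a\omega+\pi\bar\omega/D$ for some $a\in\mathbb C$. Hence $F(u)=(e^{-au^2/2}\sigma(u))^k$ satisfies
$$F(u+\bar\mu)=\varepsilon_\mu e^{\pi\beta(\mu u+|\mu|^2/2)}F(u)\qquad(\mu\in\Lambda^\circ),\tag{14}$$
with $\varepsilon_\mu=\pm1$. The function $|F(u)|e^{-\pi\beta|u|^2/2}$ is doubly periodic and not identically zero. So $F=Bg$ for some $g\ne0$ with $\tau(g)=\beta$.

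For $\lambda\in\Lambda$ and $\mu\in\Lambda^\circ$ we have $e^{\pi\lambda\bar\mu}=e^{\pi\bar\lambda\mu}$. Using (3), (13) and (14),
$$\begin{aligned}\langle W(\lambda)g,W(\mu)\varphi\rangle&=e^{\pi\lambda\bar\mu-\pi|\lambda|^2/2-\pi|\mu|^2/2}F(\bar\mu-\bar\lambda)\\&=\varepsilon_\mu e^{-\pi|\lambda|^2/2}F(-\bar\lambda)\,e^{\pi b^2(\mu\bar\lambda-|\mu|^2/2)}\\&=\varepsilon_\mu e^{-\pi|\lambda|^2/2}F(-\bar\lambda)\,B\big(W(b\mu)\varphi\big)(b\bar\lambda).\end{aligned}$$

The lattice $b\Lambda^\circ$ has covolume $D-k<1$. By (G2), choose a nonzero $c\in\ell^2(\Lambda^\circ)$ with $\sum c_\mu W(b\mu)\varphi=0$. Then $f=\sum\overline{c_\mu}\,\varepsilon_\mu W(\mu)\varphi$ is nonzero by (G1), and the last display shows that $f\perp\mathcal G(g,\Lambda)$.

**A window with $\tau\le D/\lceil D\rceil$.** Now put $k=\lceil D\rceil$, $\beta=D/k$ and $b=\sqrt{k/D-1}$.

Fix a basis $\mu_1,\mu_2$ of $\Lambda^\circ$, and let $\varepsilon_\mu=(-1)^{km_1m_2}$ for $\mu=m_1\mu_1+m_2\mu_2$. Since $[\mu_1,\mu_2]=\pm D$,
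$$\varepsilon_{\nu-\mu}\,\varepsilon_\mu=\varepsilon_\nu\,e^{-\pi i(k/D)[\nu,\mu]}.\tag{15}$$
Define
$$T=\sum_{\mu\in\Lambda^\circ}\varepsilon_\mu e^{-\pi b^2|\mu|^2/2}W(\mu),\qquad g=T\varphi.$$
The operator $T$ is bounded and self-adjoint, and it commutes with $W(\Lambda)$. By (G1), $g\ne0$. Since $1+b^2=1/\beta$,
$$|Bg(u)|\le e^{\pi\beta|u|^2/2}\sum_\mu e^{-\pi|\mu-\beta\bar u|^2/(2\beta)}\le Ce^{\pi\beta|u|^2/2}.$$
So $\tau(g)\le\beta$.

By (15), the composition law and (13),
$$T\big(\varepsilon_\mu W(\mu)\varphi\big)=\sum_{\nu\in\Lambda^\circ}\varepsilon_\nu\langle W(b\mu)\varphi,W(b\nu)\varphi\rangle\,W(\nu)\varphi.$$
The lattice $b\Lambda^\circ$ has covolume $k-D<1$. By (G2), choose a nonzero $c\in\ell^2(\Lambda^\circ)$ with $\sum c_\mu W(b\mu)\varphi=0$. Then $f=\sum c_\mu\varepsilon_\mu W(\mu)\varphi$ is nonzero by (G1), and $Tf=0$. Therefore
$$\langle W(\lambda)g,f\rangle=\langle W(\lambda)\varphi,Tf\rangle=0\qquad(\lambda\in\Lambda).$$

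Both windows generate incomplete systems. One of them has $\tau(g)\le\tau_D$, and part (a) forces equality. ∎

### Proof of Corollary B

**1.** For $D\ge1$ we have $D<2\lfloor D\rfloor$ and $\lceil D\rceil<2D$, so $\tau_D>1/2$. Moreover $\tau_D\to1/2$ as $D\downarrow1$. Both claims follow from Theorem A.

**2.** Dilations preserve the density of the lattice, so we may assume $a=b=3/5$. We show that $\tau(g)\le1/2$, following Vemuri [Ve].

Write $u=x+iy$. Estimating the integrals defining $Bg$ and $B\hat g$, and using $B\hat g(u)=Bg(-iu)$, gives
$$|Bg(u)|\le C\exp\Big(\frac\pi2\min\Big\{\frac{x^2}4+y^2,\ x^2+\frac{y^2}4\Big\}\Big).$$
This is at most $Ce^{\pi|u|^2/4}$ if $|y|\le|x|/2$ or $|x|\le|y|/2$.

The four remaining sectors have opening less than $\pi/2$, and on their boundaries the bound equals $Ce^{\pi|xy|/2}$. The Phragmén–Lindelöf principle, applied to $Bg(u)e^{\pm\pi iu^2/4}$, gives $|Bg(u)|\le Ce^{\pi|xy|/2}\le Ce^{\pi|u|^2/4}$ inside them. So (2) holds with $\beta=1/2$.

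**3.** If $\tau(g)<\beta<1$, then Cauchy–Schwarz and Mehler's formula give
$$|g(t)|^2+|\hat g(t)|^2\le C\sum_n\beta^n\varphi_n(t)^2=C'e^{-2\pi t^2(1-\beta)/(1+\beta)}.$$
So the windows of Theorem A(b) have Gaussian decay in time and frequency, and the conjecture fails for non-integer $D$.

For integer $D$, the case $p=1$ of [GHR, Proposition 2.4] says that a window in $S^{1,1}$ generates an incomplete system only if its Zak transform vanishes identically. This forces $g=0$. ∎

## 7. Proof of Theorem C

For a general $L^2$ window the synthesis operator may be unbounded, so we argue by approximation.

**Lemma 4.** *Let $h_n\to h$ in $L^2(\mathbb R)$.*

*(i) We have $\rho(h)\le\liminf_n\rho(h_n)$.*

*(ii) If all $h_n\in\mathcal E$, then as $s\to\infty$,*
$$\rho(h)s-o(s)\le\liminf_n\ell_s(h_n)\le\limsup_n\ell_s(h_n)\le\rho(h)s+D\|h\|^2.$$

*Proof.* For finitely supported $c$ we have $A_{h_n}c\to A_hc$. Hence $\limsup_n\|f-P_{h_n}f\|\le\|f-P_hf\|$ for every $f$. Fatou's lemma in (6) gives (i).

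The upper bound in (ii) follows from (10), applied to $h_n$ with $P=P_h$ and $a=0$.

For the lower bound, let $\sigma\in\mathbb N$ and put $Y_{n,\sigma}=(I_2+e^\sigma S_{h_n})^{-1}$. Since $\|Y_{n,\sigma}^{1/2}A_{h_n}\|\le e^{-\sigma/2}$,
$$\|Y_{n,\sigma}^{1/2}f\|\le\|f-A_{h_n}c\|+e^{-\sigma/2}\|c\|.$$
Let $n\to\infty$, then $\sigma\to\infty$, and then take the infimum over finitely supported $c$. This gives
$$\limsup_\sigma\limsup_n\|Y_{n,\sigma}^{1/2}f\|\le\|f-P_hf\|.$$
The reverse Fatou lemma, applied twice in (6), yields
$$\limsup_\sigma\limsup_n\operatorname{Tr}Y_{n,\sigma}\le1-\rho(h).$$
By (9), convexity and nonnegativity, $\ell_s(h_n)\ge(s-\sigma)(1-\operatorname{Tr}Y_{n,\sigma})$ for $s\ge\sigma$. Divide by $s$ and let $n$, $s$ and $\sigma$ tend to infinity, in that order. ∎

**Lemma 5.** *If $e^{at}g\in L^2(\mathbb R)$ for all $a\ge0$, then $\rho(e^{at}g)\le\rho(g)$ for all $a\ge0$.*

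*Proof.* Fix $0<a<a'$. Polynomial multiples of $\varphi$ are dense in $L^2(\mathbb R,(1+e^{a't})^2dt)$. Indeed, if $f$ is orthogonal to all of them, then the Fourier transform of $f\varphi(1+e^{a't})^2$ is entire and all its derivatives vanish at $0$.

Choose such functions $g_n$ converging to $g$ in this space. Then $e^{ct}g_n\in\mathcal E$ and $e^{ct}g_n\to e^{ct}g$ in $L^2$ for $0\le c\le a'$. By Lemma 2 and (4),
$$\ell_s(e^{at}g_n)\le\Big(1-\frac a{a'}\Big)\ell_s(g_n)+\frac a{a'}\,\ell_s(e^{a't}g_n).$$
Let $n\to\infty$, divide by $s$, and let $s\to\infty$. Lemma 4(ii) gives
$$\rho(e^{at}g)\le\Big(1-\frac a{a'}\Big)\rho(g)+\frac a{a'}\,\rho(e^{a't}g)\le\rho(g)+\frac a{a'}.$$
Now let $a'\to\infty$. ∎

*Proof of Theorem C.* By (1), $g$ satisfies the hypothesis of Lemma 5. Choose $x_n\to+\infty$, with $x_n\ge1$, such that $e^{i\omega_jx_n}$ converges for every $j$. Then $q(\cdot+x_n)$ converges uniformly to a nonzero trigonometric polynomial $\tilde q$. Put
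$$h_n(t)=x_n^{-d}\,e^{-b(t+x_n)+\gamma x_n^2+2\gamma x_nt}\,g(t+x_n),\qquad a_n=2x_n\operatorname{Re}\gamma-b.$$
Up to a nonzero scalar, $h_n$ is a real time-frequency shift of $e^{a_nt}g$. For large $n$ we have $a_n\ge0$, so Lemma 5 gives $\rho(h_n)\le\rho(g)$.

We claim that $h_n\to h:=\tilde q(t)e^{-\gamma t^2}$ in $L^2$. Fix $t_0\ge1$ such that the error term in (1) is bounded on $[t_0,\infty)$. On the set $t+x_n\ge t_0$,
$$h_n(t)=(1+t/x_n)^de^{-\gamma t^2}\big(q(t+x_n)+o(1)\big).$$
This converges pointwise to $h(t)$ and is dominated by $C(1+|t|)^{|d|}e^{-t^2\operatorname{Re}\gamma}$. On the set $t+x_n<t_0$, the $L^2$ norm of $h_n$ is at most
$$x_n^{-d}\,e^{-x_n^2\operatorname{Re}\gamma+a_nt_0}\,\|g\|,$$
which tends to $0$. This proves the claim, and Lemma 4(i) gives $\rho(h)\le\rho(g)$.

Dilations and multiplications by chirps $e^{ict^2}$, $c\in\mathbb R$, carry lattice Gabor systems to lattice Gabor systems of the same density. They transform $h$ into a nonzero trigonometric polynomial times $\varphi$. By (3), the Bargmann transform of that window is a finite sum of exponentials, so it has $\tau=0$. Theorem A(a) therefore gives $\rho(h)=1$. Hence $\rho(g)=1$, and $\mathcal G(g,\Lambda)$ is complete.

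For the last assertion, write $R=\sum_jr_j(t)e^{\lambda_jt}$ with distinct $\lambda_j\in\mathbb C$ and nonzero rational functions $r_j$. Let $b=\max_j\operatorname{Re}\lambda_j$, and let $d$ be the largest degree at infinity among those $r_j$ with $\operatorname{Re}\lambda_j=b$. The terms attaining both maxima have distinct frequencies $\operatorname{Im}\lambda_j$. So (1) holds with $q\not\equiv0$. ∎
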